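\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal exponents by absorption]{Optimal exponents in weighted estimates by absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luque, P\'erez and Rela which bounds from below the exponent in an estimate
\[
\|T\|_{L^{p_0}(w)}\le c\,[w]_{A_{p_0}}^{\beta},\qquad w\in A_{p_0},
\]
in terms of the growth of $\|T\|_{L^p(\mathbb R^n)}$ as $p\to1$ and as $p\to\infty$. Both endpoints follow by integrating one pointwise inequality, which says that the largest of three nonnegative numbers is at most their sum. The proof uses no duality, and neither H\"older's nor Jensen's inequality. It quotes only the Hardy--Littlewood maximal theorem and the contraction principle.
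\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}
Many operators of Harmonic Analysis are bounded on $L^p(w)$, $1<p<\infty$, when the weight $w$ belongs to the Muckenhoupt class $A_p$, that is, when
\[
[w]_{A_p}:=\sup_Q\,\langle w\rangle_Q\,\langle w^{1-p'}\rangle_Q^{p-1}<\infty .
\]
Here $Q$ runs over the cubes of $\mathbb R^n$ with sides parallel to the axes, $\langle\cdot\rangle_Q$ is the average over $Q$, and $p'=p/(p-1)$. The norm is usually controlled by a power of $[w]_{A_p}$, and one would like to know the smallest such power. Buckley \cite{Buc} found it to be $1/(p-1)$ for the maximal function
\[
Mf(x)=\sup_{Q\ni x}\,\langle|f|\rangle_Q ,
\]
and for the class of Calder\'on--Zygmund operators it is $\max\{1,1/(p-1)\}$ by the theorem of Hyt\"onen \cite{Hyt}.

Lower bounds for such powers were traditionally obtained from examples, one operator at a time. Extending an idea of R.~Fefferman and Pipher \cite{FP}, Luque, P\'erez and Rela \cite{LPR} showed that they can be read off from the unweighted norms of the operator. Frey and Nieraeth \cite{FN} later adapted the method to limited ranges of exponents. The purpose of this note is to simplify the proof of the theorem in \cite{LPR}.

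\subsection{Main result}
For an operator $T$, linear or not, $\|T\|_{L^p(w)}$ denotes the least $C$ such that $\|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$ for all $f\in L^p(w)$. We abbreviate $L^p(\mathbb R^n)$ to $L^p$.

\begin{definition}[\cite{LPR}]\label{def:orders}
The endpoint orders of an operator $T$ that is bounded on $L^p$ for all $1<p<\infty$ are
\begin{align*}
\alpha_T&:=\sup\Big\{\alpha\ge0:\ \limsup_{p\to1}\,(p-1)^{\alpha-\varepsilon}\|T\|_{L^p}=\infty\ \text{ for all }\varepsilon>0\Big\},\\
\gamma_T&:=\sup\Big\{\gamma\ge0:\ \limsup_{p\to\infty}\,p^{-(\gamma-\varepsilon)}\|T\|_{L^p}=\infty\ \text{ for all }\varepsilon>0\Big\}.
\end{align*}
\end{definition}

As in \cite{LPR}, the exponent $\beta$ below is understood to be nonnegative.\footnote{This excludes only the zero operator. Given $w\in A_{p_0}$ and a half-space $E$, let $w_k=w(\chi_E+k^{-1}\chi_{E^c})\in A_{p_0}$. A cube centred on $\partial E$ shows that $[w_k]_{A_{p_0}}\to\infty$. If $\beta<0$, then \eqref{eq:hyp} gives $\|\chi_ETf\|_{L^{p_0}(w)}\le c\,[w_k]_{A_{p_0}}^\beta\|f\|_{L^{p_0}(w)}\to0$.}

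\begin{theorem}[Luque--P\'erez--Rela]\label{thm:main}
Let $1<p_0<\infty$ and $c>0$. If a possibly nonlinear operator $T$ satisfies
\begin{equation}\label{eq:hyp}
\|T\|_{L^{p_0}(w)}\le c\,[w]_{A_{p_0}}^{\beta}\qquad\text{for every }w\in A_{p_0},
\end{equation}
then $\beta\ge\max\big\{\gamma_T,\frac{\alpha_T}{p_0-1}\big\}$.
\end{theorem}

The work lies in turning \eqref{eq:hyp} into a bound for $\|T\|_{L^p}$ with the right dependence on $p$. In \cite{LPR}, as in the sharp extrapolation theorems of \cite{DGPP,Duo}, this takes two arguments. For $p<p_0$, Rubio de Francia's algorithm is applied to $f$, and H\"older's inequality brings in the weight. For $p>p_0$, the algorithm is applied to a function dual to $Tf$, and H\"older's inequality is used twice. In each case the constant of the weight is then estimated by Jensen's inequality. The proof of extrapolation in \cite[Theorem 3.9]{CMP} treats all $p$ together, but it needs both algorithms, the dual function and H\"older's inequality.

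Here there is a single argument. We choose a function $u$ that coincides at each point with $|f|$, with a small multiple of $|Tf|$, or with a small multiple of a maximal function of $u$. Each of the last two alternatives accounts for at most a third of $\int u^p$, by \eqref{eq:hyp} and by the maximal theorem respectively. Hence $\int u^p\le3\int|f|^p$, and this is the required bound.

\subsection{Outline}
Section \ref{sec:proof} contains the complete proof. It ends with two remarks, on which the proof does not depend.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use Banach's contraction principle and the maximal theorem \cite[Chapter I, \S1]{Ste}: there is a dimensional constant $c_n\ge1$ such that
\begin{equation}\label{eq:M}
\|M\|_{L^r}\le c_n\,r',\qquad 1<r<\infty .
\end{equation}

Several ideas are borrowed. Building a weight from the functions to be estimated goes back to Rubio de Francia \cite{RdF} and Garc\'ia-Cuerva \cite{GC}. The function $v$ below is a version of Rubio de Francia's majorant, defined by the type of equation that gives the least superharmonic majorant in optimal stopping. A common majorant of $f$ and $Tf$ is used in \cite{CMP}. Absorption, combined with duality, occurs in the extrapolation arguments of \cite{CGMP} and \cite[Section 4]{INS}. The step we have not seen elsewhere is \eqref{eq:pointwise}, where the \emph{equation} satisfied by the majorant replaces both duality and H\"older's inequality.

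\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $1<p<\infty$ with $p\ne p_0$, and put
\[
s=\begin{cases}1,&p>p_0,\\ 1-p_0,&p<p_0,\end{cases}
\qquad a=\frac{p-p_0}{s},\qquad r=\frac pa .
\]
Then $0<a<p$, so $r>1$. With $K=3c_nr'$ and $\lambda=3cK^{\beta|s|}$, we claim that
\begin{equation}\label{eq:key}
\|T\|_{L^p}\le3\lambda=9c\,(3c_nr')^{\beta|s|}.
\end{equation}

Let $f\in L^p$. We may assume $f\ne0$, since \eqref{eq:hyp} gives $T0=0$. Let $g\in L^p$ satisfy $0\le g\le|Tf|$, and consider the equation
\begin{equation}\label{eq:fixed}
v=\max\big\{\,|f|^a,\ (g/\lambda)^a,\ Mv/K\,\big\}.
\end{equation}
By \eqref{eq:M} and the inequality $|Mv_1-Mv_2|\le M(v_1-v_2)$, the right side defines a map of real $L^r$ into itself with Lipschitz constant at most $1/3$. So \eqref{eq:fixed} has a solution $v\in L^r$. As $f\neq0$, we have $v\ge Mv/K>0$ almost everywhere. The functions $u=v^{1/a}$ and $w=v^s=u^{p-p_0}$ satisfy

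\medskip
(A)\quad $|f|\le u$ and $g\le\lambda u$,

\medskip
(B)\quad $u^p=u^{p_0}w=v^r$,

\medskip
(C)\quad $[w]_{A_{p_0}}\le K^{|s|}$.

\medskip\noindent
Only (C) needs checking. On a cube $Q$ we have $v\ge Mv/K\ge\langle v\rangle_Q/K$ almost everywhere. Inserting this in the average that contains a negative power of $v$, and using $(1-p_0)(1-p_0')=1$, we get
\[
\langle w\rangle_Q\,\langle w^{1-p_0'}\rangle_Q^{p_0-1}\le
\begin{cases}
\langle v\rangle_Q\,\big(K/\langle v\rangle_Q\big)=K,& s=1,\\[3pt]
\big(K/\langle v\rangle_Q\big)^{p_0-1}\langle v\rangle_Q^{p_0-1}=K^{p_0-1},& s=1-p_0 .
\end{cases}
\]

By \eqref{eq:fixed}, at almost every point we have $u=|f|$, or $u=g/\lambda$, or $v=Mv/K$. Substituting these in the three members of (B), respectively, gives
\begin{equation}\label{eq:pointwise}
u^p\le|f|^p+(g/\lambda)^{p_0}\,w+(Mv/K)^r .
\end{equation}
We integrate this inequality. Let $I=\int u^p=\int v^r<\infty$. By \eqref{eq:hyp} and (C), followed by (A) and (B),
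\[
\int(g/\lambda)^{p_0}w\le3^{-p_0}\int|f|^{p_0}w\le3^{-p_0}\int u^{p_0}w\le\frac I3 ,
\]
while \eqref{eq:M} gives $\int(Mv/K)^r\le3^{-r}\int v^r\le I/3$. Thus $I\le\int|f|^p+\frac23I$, and by (A)
\[
\|g\|_{L^p}\le\lambda I^{1/p}\le3\lambda\,\|f\|_{L^p}.
\]
Taking $g=\min\{|Tf|,k\}\chi_{\{|x|\le k\}}$ and letting $k\to\infty$ proves \eqref{eq:key}.

Finally, $r'=p/p_0$ when $p>p_0$, and $r'=p'/p_0'\le(p_0-1)/(p-1)$ when $p<p_0$. So \eqref{eq:key} shows that, with $C$ independent of $p$,
\[
\|T\|_{L^p}\le Cp^{\beta}\quad(p>p_0),\qquad
\|T\|_{L^p}\le C(p-1)^{-\beta(p_0-1)}\quad(p<p_0).
\]
Any $\gamma>\beta$ therefore fails the condition in Definition \ref{def:orders} with $\varepsilon=\gamma-\beta$, and any $\alpha>\beta(p_0-1)$ fails it with $\varepsilon=\alpha-\beta(p_0-1)$. Hence $\gamma_T\le\beta$ and $\alpha_T\le\beta(p_0-1)$.
\end{proof}

\subsection{Two remarks on the proof}

\subsubsection{General dependence on the weight}
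The form of the bound in \eqref{eq:hyp} entered the proof of \eqref{eq:key} only through the choice of $\lambda$. Suppose instead that $\|T\|_{L^{p_0}(w)}\le\varphi([w]_{A_{p_0}})$, with $\varphi$ positive and nondecreasing. The choice $\lambda=3\varphi(K^{|s|})$ then gives
\[
\|T\|_{L^p}\le9\,\varphi\big((3c_nr')^{|s|}\big).
\]
Moreover, $T$ was applied to the single function $f$, and only $|f|$ and $|Tf|$ were used. The argument therefore covers vector-valued operators without change.

\subsubsection{A weight in closed form}
The fixed point can be replaced by an explicit formula, with no iteration, if one quotes the inequality of Coifman and Rochberg \cite{CR} (see also \cite[Theorem 9.2.7]{Gra}): whenever $0<\delta<1$ and $M\phi<\infty$ almost everywhere,
\[
M\big((M\phi)^\delta\big)\le\frac{C_n}{1-\delta}\,(M\phi)^\delta .
\]
Keep $s,a,r,K$ as above, and set $K_1=2(1+C_n)K$, $\lambda=3cK_1^{\beta|s|}$ and $t=\sqrt r$, so that $t'\le2r'$. Define
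\[
h=\max\{|f|,g/\lambda\}^a,\qquad H=\big(M(h^t)\big)^{1/t},\qquad v=\max\Big\{h,\frac{H}{2K}\Big\}.
\]
We have $Mh\le H$ by Jensen's inequality, and $MH\le C_nt'H\le2C_nKH$. Therefore $Mv\le(1+C_n)H\le K_1v$, which gives (C) with $K_1$ in place of $K$. Properties (A) and (B) are unchanged, and \eqref{eq:pointwise} holds with last term $(H/(2K))^r$. By \eqref{eq:M} on $L^t$,
\[
\|H\|_{L^r}\le(c_nt')^{1/t}\|h\|_{L^r}\le\tfrac23K\|v\|_{L^r},
\]
so this term again has integral at most $I/3$, and the proof ends as before.

\end{document}
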